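\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\newtheorem{Corollary}{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\re}{\mathbb R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Einstein manifolds and conjugate points]{Einstein manifolds, conjugate points and the growth of loop space homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$ be a closed simply connected manifold and let $R$ be the radius of convergence of $\sum_{i\geq2}\dim(\pi_i(M)\otimes\Q)t^i$. We show that an Einstein metric of non-negative sectional curvature forces $-\log R<\log(2n-2)$. The bound of Paternain and Petean was of order $n^{3/2}$. For $n=5$ we deduce that $b_2\leq5$ over every field. We also prove that the supremum of $-\log R$ under the conditions $\Ric\geq n-1$, $K\leq\kappa$ equals
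$$n\log\left(1+\frac{\sqrt\kappa}{n}\right)$$
up to universal factors, for all $n\geq4$ and all $\kappa$ above a universal constant. The upper bounds come from an estimate for the Jacobian of the exponential map in terms of the Morse index.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $(M^n,g)$ is a closed simply connected Riemannian manifold, $n\geq2$, with sectional curvature $K$. We are mostly interested in Einstein metrics with $K\geq0$. Such a metric is not flat, so we can scale it to have $\Ric=(n-1)g$, and then $0\leq K\leq n-1$.

In dimension four Gursky and LeBrun \cite{GL} showed that these manifolds have $b_2\leq7$, and a complete classification is given in the recent preprints \cite{O1,O2}. Much less is known for $n\geq5$. Gromov \cite{G} bounded the total Betti number of every manifold with $K\geq0$ and conjectured that it is at most $2^n$. Abresch's refinement \cite{Ab} of his argument gives $\exp(O(n^3))$. A conjecture attributed to Bott (see \cite{GH}) predicts that $K\geq0$ makes $M$ {\it rationally elliptic}, that is, $\dim\pi_*(M)\otimes\Q<\infty$. The failure of ellipticity is measured by the radius of convergence $R$ of
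\[\sum_{i\geq2}\dim(\pi_i(M)\otimes\Q)\,t^i,\]
which is infinite for elliptic manifolds and smaller than $1$ for all others \cite{FHT}.

Paternain and Petean \cite{PP} proved that $\Ric\geq n-1$ and $K\leq\kappa$ imply
\begin{equation}\label{pp}
-\log R\leq(n-1)\,\frac\pi2\left(\sqrt\kappa-\frac1{\sqrt\kappa}\right).
\end{equation}
(They normalize by $\Ric\geq1$, so their $k$ is $\kappa/(n-1)$.) For an Einstein metric with $K\geq0$ the right-hand side is $\frac\pi2\sqrt{n-1}\,(n-2)$. We are not aware of a later improvement of this bound for $n\geq5$.

Our estimates hold for the homology of the based loop space over any field $\F$. Put
\[\rho=\sup_\F\ \limsup_{q\to\infty}\Big(\sum_{i\leq q}\dim H_i(\Omega M,\F)\Big)^{1/q}\geq1 .\]
The rational Hurewicz map of $\Omega M$ is injective \cite{FHT}, so $1/R\leq\rho$. For $\kappa\geq1$ let
\[\Phi(\kappa)=\max_{0\leq\alpha\leq\pi}\big((\kappa-1)\,\alpha\sin\alpha-2\cos\alpha\big).\]
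Since $\alpha\sin\alpha<2$ on $[0,\pi]$, we have $2\leq\Phi(\kappa)\leq2\kappa$.

\begin{ThmA}
Suppose that $\Ric\geq n-1$ and $K\leq\kappa$. Then:
\begin{enumerate}
\item[(i)] $\displaystyle\log\rho\leq\frac\pi2\left(\sqrt\kappa-\frac1{\sqrt\kappa}\right)$;
\item[(ii)] $\displaystyle\log\rho\leq(n-1)\log\left(1+\frac{(\pi+2)\sqrt\kappa}{n-1}\right)+\log17$;
\item[(iii)] if moreover $K\geq0$, then $\rho+\rho^{-1}\leq\Phi(\kappa)$.
\end{enumerate}
In particular, if $g$ is Einstein and $K\geq0$, then $\rho+\rho^{-1}\leq\Phi(n-1)$ and
\[-\log R<\log(2n-2).\]
\end{ThmA}

Part (i) divides (\ref{pp}) by $n-1$. In the Einstein case, part (iii) takes the bound for $1/R$ from $\exp(O(n^{3/2}))$ down to a linear function of $n$. Its constant is small enough to be useful in low dimensions.

\begin{Corollary}\label{low}
Suppose that $g$ is Einstein and $K\geq0$, and take Betti numbers over any field. If $n=5$, then $b_2\leq5$. If $n=6$, then $7b_2+b_3\leq66$.
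\end{Corollary}

For $n=5$ the bound in \cite{PP} is $b_2\leq\frac52e^{6\pi}\approx3.8\times10^8$, over $\Q$. Corollary \ref{low} confirms Gromov's conjecture for simply connected Einstein five-manifolds. It also excludes Einstein metrics with $K\geq0$ on the connected sum of six or more copies of $S^2\times S^3$.

Recall that $M$ is {\it formal} if its minimal model is quasi-isomorphic to $(H^*(M,\Q),0)$. As in \cite{PP}, a theorem of F\'elix and Thomas \cite{FT} gives:

\begin{Corollary}\label{formal}
Suppose that $g$ is Einstein and $K\geq0$. If $M$ is formal and $(p-1)$-connected, $p\geq2$, then $b_p(M,\Q)\leq\frac np(2n-2)^p$.
\end{Corollary}

Like (\ref{pp}), Theorem A rests on the idea of Berger and Bott \cite{BB} of counting geodesics by integrating the Jacobian of the exponential map. In \cite{PP} the growth of this integral per unit length is bounded by the topological entropy, and length is then converted into index by Myers' theorem. These two steps are far from being sharp on the same geodesic. We compare the Jacobian with the index directly.

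For a unit vector $v$, let $J_v(t)$ be the matrix, in a parallel orthonormal frame, of the normal Jacobi fields along $t\mapsto\exp(tv)$ with $J_v(0)=0$ and $J_v'(0)=I$. Let $\ind(v,t)$ be the number of conjugate times in $(0,t)$, counted with multiplicity.

\begin{ThmB}
Suppose that $\Ric\geq n-1$ and $K\leq\kappa$, and let $A$ be the right-hand side of {\rm(i)} or {\rm(ii)}. Then for all $v$ and all $t>0$,
\[|\det J_v(t)|\leq C(n,\kappa)\,e^{A\,\ind(v,t)}.\]
If moreover $K\geq0$, the same holds for the number $A\geq0$ with $e^A+e^{-A}=\Phi(\kappa)$.
\end{ThmB}

Part (ii) of Theorem A implies that
\begin{equation}\label{order}
-\log R\leq9\,n\log\left(1+\frac{\sqrt\kappa}n\right).
\end{equation}
A quantitative version of the surgery of Sha and Yang \cite{SY} shows that this is the true order of magnitude, in $n$ and $\kappa$ simultaneously.

\begin{ThmC}
There are universal constants $c>0$ and $\kappa_0$ with the following property. For all $n\geq4$ and $\kappa\geq\kappa_0$ there is a closed simply connected $(M^n,g)$ with $\Ric\geq n-1$, $K\leq\kappa$ and
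\[-\log R\geq c\,n\log\left(1+\frac{\sqrt\kappa}n\right).\]
If $\kappa$ is large enough in terms of $n$, there is also one with $1/R\geq c(n)\,\kappa^{(n-3)/2}$, where $c(n)>0$.
\end{ThmC}

The Einstein bound of \cite{PP} uses only that $\Ric\geq n-1$ and $K\leq n-1$. Under these two conditions the optimal order of $-\log R$ is therefore $\sqrt n$, and the sign of $K$ is indispensable for reaching $\log n$. For fixed $n$ and $\kappa\to\infty$, the largest value of $1/R$ lies between constant multiples of $\kappa^{(n-3)/2}$ and $\kappa^{(n-1)/2}$. In this regime an upper bound of order $\kappa^{n/2}$ can also be extracted from the Bochner method \cite{Be}.

The Bochner method lets us complement Theorem A as well. It is shown in \cite{PP} that formal Einstein manifolds with $K\geq0$ have total Betti number at most $\exp(O(n^{5/2}))$. The next bound is smaller and needs no formality. It is a short combination of known tools.

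\begin{ThmD}
If $g$ is Einstein and $K\geq0$, then $\dim H_*(M,\Q)\leq(25n)^{n/2}$.
\end{ThmD}

We end with what is left open. We do not prove Bott's conjecture for Einstein metrics, nor a bound for $1/R$ independent of $n$. Remark \ref{sharp} shows that $\Phi(n-1)$ is the best constant for the Jacobi equation with a non-negative potential of trace $n-1$. Further progress along these lines must therefore use more of the Einstein equation than its trace along one geodesic.

\section{Proof of Theorem A and Corollaries 1 and 2}

\subsection{Proof of Theorem A}
Fix $x\in M$, and let $N_q(y)$ be the number of geodesics from $x$ to $y$ of index at most $q$. If $y$ is a regular value of $\exp_x$, then $\Omega M$ is homotopy equivalent to a CW complex with one $i$-cell for each geodesic from $x$ to $y$ of index $i$ \cite[Theorem 17.3]{Mi}. Hence $\sum_{i\leq q}\dim H_i(\Omega M,\F)\leq N_q(y)$ for almost every $y$.

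By Myers' argument, applied on $q+1$ disjoint subintervals, a geodesic of index at most $q$ has length at most $\pi(q+1)$. The map $(v,t)\mapsto\exp_x(tv)$ has Jacobian $|\det J_v(t)|$. The area formula, the Morse index theorem and Theorem B now give
\begin{align*}
\int_MN_q(y)\,dy&=\int_{S_xM}\int_{\{t>0:\ \ind(v,t)\leq q\}}|\det J_v(t)|\,dt\,dv\\
&\leq\Vol(S^{n-1})\,\pi(q+1)\,C(n,\kappa)\,e^{Aq}.
\end{align*}
Thus $\log\rho\leq A$, which proves (i)--(iii). For an Einstein metric with $K\geq0$, apply (iii) with $\kappa=n-1$. \qed

\subsection{Proof of Corollary 1}
We need a lower bound for $\rho$, like the one found by Babenko \cite{Ba} for four-manifolds. The Golod--Shafarevich argument provides it.

\begin{Lemma}\label{gs}
Let $b_i=\dim H_i(M,\F)$. For $0<t<1/\rho$,
\[1-b_2t-b_3t^2+\sum_{i\geq4}b_it^{i-2}>0.\]
\end{Lemma}

\begin{proof}
The minimal Adams--Hilton model \cite{AH,BL} is a tensor algebra $(TV,d)$ whose homology is $H_*(\Omega M,\F)$. Here $V=\bigoplus_{i\geq1}V_i$, $\dim V_i=b_{i+1}$, the derivation $d$ has degree $-1$, and $dV\subset T^{\geq2}V$. For degree reasons $d$ vanishes on $V'=V_1\oplus V_2$.

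Let $W\subset TV'$ be the image of $dV$ under the projection $TV\to TV'$ that kills $V_{\geq3}$, and let $B=TV'/(W)$. The map $TV\to B$ vanishes on boundaries, and $TV'$ consists of cycles. So $B$ is a quotient of $H_*(\Omega M,\F)$, and its Hilbert series $B(t)$ converges for $t<1/\rho$. The exact sequence
\[B\otimes W\to B\otimes V'\to B\to\F\to0\]
gives $B(t)\big(1-V'(t)+W(t)\big)\geq1$. Finally $W(t)\leq\sum_{i\geq4}b_it^{i-2}$.
\end{proof}

The maximum defining $\Phi(\kappa)$, $\kappa>1$, is attained at the root in $(\pi/2,\pi)$ of $(\kappa+1)\tan\alpha=-(\kappa-1)\alpha$. For $\kappa=4$ and $\kappa=5$ this root is approximately $2.216$ and $2.175$, and one finds $\Phi(4)<6.52$ and $\Phi(5)<8.3$.

If $n=5$, Poincar\'e duality turns the polynomial in Lemma \ref{gs} into $(1+t)(1-(b_2+1)t+t^2)$. Letting $t\to1/\rho$ we get $b_2+1\leq\rho+\rho^{-1}<6.52$.

If $n=6$, the lemma reads $(t^{-1}-1)b_2+b_3<t^{-2}+t^2$. Since $\rho+\rho^{-1}<8.3$, we may take $t^{-1}=8.18$. This gives $7b_2+b_3<67$. \qed

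\subsection{Proof of Corollary 2}
If $M$ is rationally elliptic, then $b_p\leq\dim\pi_*(M)\otimes\Q\leq n$ \cite[\S32]{FHT}. Otherwise, F\'elix and Thomas \cite{FT} show that the roots $z_1,\dots,z_n$ of the Poincar\'e polynomial of the formal manifold $M$ satisfy $|z_i|\geq R$. This polynomial is $1+b_pt^p+\cdots$, so Newton's identities give $p\,b_p=|\sum z_i^{-p}|\leq nR^{-p}$. Now apply Theorem A. \qed

\section{Proof of Theorem B}

Put $m=n-1$ and $\lambda=\sqrt\kappa$, and note that $\kappa\geq1$. Fix $v$ and write $J=J_v$. Then $J''+\mathcal KJ=0$, where $\mathcal K(t)$ is the Jacobi operator. Away from the conjugate times, $U=J'J^{-1}$ is symmetric and satisfies
\[U'=-U^2-\mathcal K,\qquad(\log|\det J|)'=\tr U .\]
At a given time, let $u_1,\dots,u_m$ be the eigenvalues of $U$, and let $K_1,\dots,K_m$ be the diagonal entries of $\mathcal K$ in a corresponding orthonormal eigenbasis. Each $K_i$ is a sectional curvature, and $\sum K_i\geq m$.

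We shall add to $\log|\det J|$ a function of $U$ so that the sum does not increase between conjugate times and has controlled jumps at them.

\begin{Lemma}\label{jump}
Let $\epsilon\in\{0,1\}$, and let $\psi:\re\to\re$ be continuous with $\psi(u)=\epsilon/u+O(u^{-2})$ as $|u|\to\infty$. Set
\[\phi(u)=\int_0^u\psi,\qquad A_\psi=\lim_{L\to\infty}\int_{-L}^L\psi,\qquad G=\epsilon\log|\det J|+\tr\phi(U).\]
Between conjugate times,
\begin{equation}\label{der}
G'=\sum_i\big(\epsilon u_i-\psi(u_i)(u_i^2+K_i)\big).
\end{equation}
At a conjugate time of multiplicity $\nu$, the function $G$ has finite one-sided limits and jumps by $\nu A_\psi$. The limit $G(0^+)$ is finite and depends only on $m$ and $\psi$.
\end{Lemma}

\begin{proof}
We have $(\tr\phi(U))'=\tr(\psi(U)U')$, first for polynomials and then by approximation. This gives (\ref{der}).

Let $t_0$ be a conjugate time of multiplicity $\nu$. Multiplying $J$ on the right by a constant orthogonal matrix does not change $G$, so we may assume that the first $\nu$ columns of $J$ vanish at $t_0$. Then
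\[J(t)=B(t)\,{\rm diag}\big((t-t_0)I_\nu,I_{m-\nu}\big)\]
with $B$ smooth. The columns of $B(t_0)$ are the vectors $J_i'(t_0)$, $i\leq\nu$, and $J_j(t_0)$, $j>\nu$. Each of these families is linearly independent, and they are orthogonal to each other because $J^TJ'$ is symmetric. So $B(t_0)$ is invertible, and
\[U(t)=\frac P{t-t_0}+U_0(t),\]
where $P$ is an orthogonal projection of rank $\nu$ and $U_0$ is smooth.

Apply first order perturbation theory to $(t-t_0)U$. It shows that $\nu$ eigenvalues of $U$ are $(t-t_0)^{-1}+O(1)$. The others converge, from both sides, to the eigenvalues of the compression of $U_0(t_0)$ to $\ker P$. Now $\phi(u)=\epsilon\log|u|+\phi_\pm+o(1)$ as $u\to\pm\infty$, where $\phi_+-\phi_-=A_\psi$. The logarithmic singularities in $G$ cancel, and the jump is $\nu A_\psi$. The same computation at $t_0=0$ gives $G(0^+)=m\phi_+$.
\end{proof}

When $\epsilon=1$ the function $\phi$ is bounded below, so
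\begin{equation}\label{dom}
\log|\det J|\leq G-m\inf\phi .
\end{equation}
Hence the estimate of Theorem B holds whenever $G'\leq0$ and $A\geq A_\psi$.

\subsection{The first constant}
For $c>0$ put $p(u)=u-c(1+u^2)$. Suppose that
\begin{equation}\label{cal}
p(u)\leq(\psi(u)-c)(u^2+K)
\end{equation}
for all $u\in\re$ and all values $K$ of the sectional curvature. This says that $u-\psi(u)(u^2+K)\leq c(1-K)$. By (\ref{der}) with $\epsilon=1$ we then have $G'\leq c(m-\sum K_i)\leq0$.

Take $c=1/2$, so that $p\leq0$. Since $K\leq\kappa$, condition (\ref{cal}) holds for
\[\psi(u)=c+\frac{p(u)}{u^2+\kappa}=\frac{u+c(\kappa-1)}{u^2+\kappa}.\]
Here $A_\psi=\pi(\kappa-1)/2\lambda$, which is the constant in (i).

\subsection{Non-negative curvature}
Now let $0\leq K\leq\kappa$. Take $c=(s+s^{-1})^{-1}$, with $s\geq1$ to be chosen. Then $p\geq0$ exactly on $[s^{-1},s]$, and (\ref{cal}) holds for the continuous function
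\[\psi(u)=\begin{cases}c+p(u)/u^2=(u-c)/u^2,&s^{-1}\leq u\leq s,\\[2pt] c+p(u)/(u^2+\kappa),&\text{otherwise.}\end{cases}\]
Put $\theta_1=\arctan(1/s\lambda)$, $\theta_2=\arctan(s/\lambda)$ and $\alpha=\pi-(\theta_2-\theta_1)$. Integration gives
\begin{align*}
A_\psi&=2\log s-c(s-s^{-1})+\frac12\log\frac{s^{-2}+\kappa}{s^2+\kappa}+\frac{c(\kappa-1)\alpha}\lambda\\
&=\log\frac{\sin\theta_2}{\sin\theta_1}+\frac c\lambda\Big((\kappa-1)\alpha-\lambda(s-s^{-1})\Big).
\end{align*}
The last bracket is non-negative at $s=1$ and tends to $-\infty$ as $s\to\infty$. Choose $s$ so that it vanishes. Then
\[(\kappa-1)\alpha=\cot\theta_1-\cot\theta_2=\frac{\sin\alpha}{\sin\theta_1\sin\theta_2}.\]
Using $\sin^2\theta_1+\sin^2\theta_2=\sin^2\alpha-2\sin\theta_1\sin\theta_2\cos\alpha$ we obtain
\[e^{A_\psi}+e^{-A_\psi}=\frac{\sin^2\theta_1+\sin^2\theta_2}{\sin\theta_1\sin\theta_2}=(\kappa-1)\,\alpha\sin\alpha-2\cos\alpha\leq\Phi(\kappa).\]
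This proves the last assertion of Theorem B.

\subsection{The second constant}
We again assume only $K\leq\kappa$. The idea is to run Bishop's comparison argument for a truncation of $\tr U$. Define
\[D(u)=\min(u^2,\kappa),\qquad\chi(u)=\int_0^u\frac{D(s)+\kappa}{s^2+\kappa}\,ds,\qquad z(u)=(\chi(u)-\lambda)_+ .\]
The function $\chi$ is odd and equals $u$ on $[-\lambda,\lambda]$. Moreover $0<\chi'\leq1$, $\chi(\infty)=(1+\frac\pi2)\lambda$ and $\chi\leq\sqrt D+z$.

Let $\Theta=\tr\chi(U)$. For $K\leq\kappa$ we have
\[\chi'(u)(u^2+K)=D(u)+\kappa-\chi'(u)(\kappa-K)\geq D(u)+K.\]
So Lemma \ref{jump} with $\epsilon=0$ shows that
\begin{equation}\label{theta}
\Theta'\leq-m-\sum D(u_i),
\end{equation}
and that $\Theta$ jumps by $\nu(\pi+2)\lambda$ at a conjugate time of multiplicity $\nu$.

Put $x=\Theta/m$, $H=\frac m2\log(1+x_+^2)$ and $f=\chi-2z$. We claim that
\begin{equation}\label{H}
H'\leq-\sum f(u_i)=-\Theta+2\sum z(u_i).
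\end{equation}
This is clear where $x\leq0$. Where $x>0$, sum the inequalities $2x\chi(u_i)\leq x^2+D(u_i)+2xz(u_i)$ and use (\ref{theta}) to get
\[m(1+x^2)\leq-\Theta'+2x\sum z(u_i).\]
Multiplication by $x/(1+x^2)$ gives (\ref{H}). The function $(1+x_+^2)^{1/2}$ is $1$-Lipschitz and at least $1$. Hence each jump of $H$ is at most $\nu m\log(1+(\pi+2)\lambda/m)$.

Next let $c=1/2\lambda$, and apply Lemma \ref{jump} with $\epsilon=1$ and
\[\psi(u)=\frac{u-f(u)+c\kappa}{u^2+\kappa}.\]
For $u\leq\lambda$ we have $u-f(u)\leq0$. For $u\geq\lambda$ we have $u-f(u)\leq2(u-\lambda)\leq cu^2$. Therefore $\psi\leq c$, and for $K\leq\kappa$,
\[u-\psi(u)(u^2+K)=f(u)-c\kappa+\psi(u)(\kappa-K)\leq f(u)-cK.\]
Together with (\ref{H}) this yields $(G+H)'\leq0$.

To compute $A_\psi$, note that $u-\chi(u)$ is odd and that $du/(u^2+\kappa)=dz/2\kappa$ for $u\geq\lambda$. Thus
\[A_\psi=\pi c\lambda+\int_0^{\pi\lambda/2}\frac{z\,dz}\kappa=\frac\pi2+\frac{\pi^2}8<\log17 .\]
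So $G+H$ jumps by at most $\nu A$, where $A$ is the constant in (ii). Since $0\leq H\leq C(n,\kappa)$, inequality (\ref{dom}) completes the proof of Theorem B. \qed

\begin{Remark}\label{sharp}{\rm
Let $\kappa=m\geq2$ and let $\alpha$ realize $\Phi(m)$. Let $\mathcal K(t)$ run cyclically through the matrices $m\,e_i\otimes e_i$, $1\leq i\leq m$, spending time $\alpha/\sqrt m$ at each. Then $\mathcal K\geq0$ and $\tr\mathcal K=m$. The equation $J''+\mathcal KJ=0$ splits into $m$ scalar periodic equations, each with monodromy of trace
\[2\cos\alpha-(m-1)\alpha\sin\alpha=-\Phi(m).\]
The multipliers are $-e^{\pm A}$, where $e^A+e^{-A}=\Phi(m)$. A Floquet solution has an odd number of zeros per period, and at most two, hence exactly one. A generic solution therefore gains the factor $e^A$ per zero. So $A$ cannot be lowered using only $\mathcal K\geq0$ and $\tr\mathcal K=m$. Piecewise constant extremals of this kind are classical for Hill's equation \cite{Kr}. We do not claim that this potential occurs on an Einstein manifold.}
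\end{Remark}

\section{Proof of Theorem C}

The manifolds below, and the power law used for their warping functions, are those of Sha and Yang \cite{SY}. Our task is to control the curvature uniformly in the dimension, and to choose the dimension of the surgeries as a function of $n$ and $\kappa$.

\subsection{The manifolds}
Write $n=a+b$ with $a\geq1$ and $b\geq3$, and let $0<r\leq1/9$. Choose a maximal $3r$-separated set $p_1,\dots,p_N$ in the unit sphere $S^b$. A ball of radius $3r$ has at most the fraction $\frac12\sin^b(3r)$ of the volume, so $N-1\geq(3r)^{-b}$. Let $X$ be the complement of the open balls $B_i$ of radius $s_0<r$ about the $p_i$, where $s_0$ is specified below. Put
\[M=(X\times S^a)\cup\bigcup_{i=1}^N(\partial B_i\times D^{a+1}).\]
By van Kampen's theorem $M$ is simply connected.

Project $\partial B_i\times D^{a+1}$ onto $D^{a+1}/\partial D^{a+1}$ for $i<N$, and collapse the rest of $M$. This defines a map $M\to\bigvee_{N-1}S^{a+1}$. It has a right homotopy inverse. Indeed, an arc in $X$ from $\partial B_i$ to $\partial B_N$, multiplied by $S^a$ and capped with two discs, is a sphere that maps with degree $\pm1$ onto the $i$-th summand. The rational homotopy Lie algebra of the wedge is free on $N-1$ generators of degree $a$, and its Hilbert series has radius of convergence $(N-1)^{-1/a}$ \cite{FHT}. Hence
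\begin{equation}\label{lower}
1/R\geq(N-1)^{1/a}\geq(3r)^{-b/a}.
\end{equation}

Let $s$ be the distance to $p_i$, let $\gamma=\cot s$, and let $g_k$ be the unit metric on $S^k$. For $s_0\leq s<3r/2$ consider
\begin{equation}\label{metric}
\frac{ds^2}{Q(s)}+\sin^2\!s\;g_{b-1}+\varepsilon^2Q(s)\,g_a .
\end{equation}
Here $Q$ is smooth, positive for $s>s_0$, and has a simple zero at $s_0$. Write $E=Q_s$, $E_0=E(s_0)$, $\gamma_0=\cot s_0$, and take $\varepsilon=2/E_0$. In terms of arclength $t$ we have $\ddot s=E(s)/2$ and $\dot s(0)=0$. So $s(t)$ is even, and $\varepsilon\sqrt Q=\varepsilon\dot s$ is odd with slope $1$ at $0$. The metric is therefore smooth across $s=s_0$.

Let $x$ and $\theta$ denote directions tangent to $S^{b-1}$ and $S^a$. The curvature operator of (\ref{metric}) is diagonal, with entries
\begin{equation}\label{curv}
\begin{gathered}
K_{tx}=Q-\tfrac12\gamma E,\qquad K_{t\theta}=-\tfrac12E_s,\qquad K_{x\theta}=-\tfrac12\gamma E,\\
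K_{xx}=1+\gamma^2(1-Q),\qquad K_{\theta\theta}=\frac{E_0^2-E^2}{4Q}.
\end{gathered}
\end{equation}

Fix a smooth function $F_0$ with $F_0=0$ on $[0,1]$, $F_0''>0$ on $(1,3)$, and $F_0(y)=y-2$ for $y\geq3$. Given $\beta>0$ and $0<\delta\leq1/4$, put
\[w(s)=\delta\left(\frac{\sin r}{\sin s}\right)^\beta,\qquad F(w)=\frac{\delta F_0(w/\delta)}{1-2\delta},\]
and define $s_0$ by $w(s_0)=1$. Then $w_s=-\beta\gamma w$, $F(1)=1$ and $1\leq F'(1)\leq2$. On $[0,1]$ we have $F\leq w$ and
\begin{equation}\label{F}
0\leq F'\leq F'(1),\quad(w-2\delta)F'(1)\leq F\leq wF',\quad0\leq wF''\leq C.
\end{equation}

\subsection{Estimates uniform in the dimension}
In this subsection $n\geq5$, $2\leq a<b$, and all constants are universal. Take
\[\beta=\frac{7(b-2)}{4(a+1)},\qquad\delta=2^{-17}\sin^2r,\qquad Q=1-F(w).\]
Since $Q=1$ for $s\geq r$, the metric (\ref{metric}) extends to $M$ as $g_b+\varepsilon^2g_a$. Note that $\frac7{12}\leq\beta\leq b-2$ and $a\beta\geq\frac76(b-2)$. Also $\sin s_0=\delta^{1/\beta}\sin r$, so $1\leq\gamma\leq\gamma_0\leq Cr^{-5}$. We have
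\[E=\beta\gamma wF',\qquad-E_s=\beta(1+\gamma^2)wF'+\beta^2\gamma^2w(F'+wF''),\]
and hence
\begin{equation}\label{Es}
(\beta+1)\gamma E\leq-E_s\leq C\beta^2\gamma_0^2 .
\end{equation}
Integration gives $E_0^2-E^2\leq2Q\max(-E_s)$. By (\ref{curv}), all sectional curvatures are at most $C\beta^2\gamma_0^2$.

We bound the three eigenvalues of the Ricci tensor from below. First,
\[\Ric_x=Q+(b-2)\Big(1+\gamma^2\big(F-\tfrac78wF'\big)\Big).\]
By (\ref{F}), $F-\frac78wF'\geq(w/8-2\delta)F'(1)$, which is non-negative for $w\geq16\delta$. For $w\leq16\delta$ it is at least $-4\delta$, while $\gamma^2\leq16^{2/\beta}/\sin^2r\leq2^{14}/\sin^2r$. In both cases $\Ric_x\geq(b-2)/2\geq b/6$.

Second, (\ref{Es}) and $\gamma E\geq\beta F\geq F/2$ give
\[\Ric_t\geq(b-1)Q+\tfrac12(a\beta+a-b+1)\gamma E\geq(b-1)Q+\frac b{24}F\geq\frac b{24}.\]

Third, $E\leq wE_0$ and $Q\leq(1-w)F'(1)$, so $K_{\theta\theta}\geq\frac14\beta\gamma_0E_0(1+w)$. Using (\ref{Es}) again,
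\begin{align*}
\Ric_\theta&\geq(a-1)K_{\theta\theta}-\tfrac12(b-2-\beta)\gamma E\\
&\geq\tfrac14\gamma_0E_0\big((a-1)\beta(1+w)-2(b-2-\beta)w\big).
\end{align*}
The last bracket is affine in $w$, and it is at least $(b-2)/3$ at $w=0$ and at $w=1$. Since $\gamma_0E_0\geq1/2$, we get $\Ric_\theta\geq b/72$.

Thus $\Ric\geq n/144$. After dividing the metric by $144$ we have
\[\Ric\geq n-1,\qquad K\leq C_1(n/a)^2r^{-10},\]
with a universal $C_1\geq1$. Given $\kappa$, put $\tau=9^{-5}\sqrt{\kappa/C_1}$. Then $K\leq\kappa$ as soon as $n/a\leq(9r)^5\tau$. Choose $\kappa_0$ so large that $\tau\geq4$.

If $\tau\leq n/2$, take $r=1/9$ and $a=\lceil n/\tau\rceil$. Then $2\leq a<n/2$ and $a\leq2n/\tau$, so (\ref{lower}) gives $-\log R\geq\frac\tau4\log3$. If $\tau>n/2$, take $a=2$ and $9r=(n/2\tau)^{1/5}$. Then (\ref{lower}) gives $-\log R\geq\frac n{20}\log(486\tau/n)$. In both cases
\[-\log R\geq\frac n{20}\log\Big(1+\frac\tau n\Big)\geq c\,n\log\Big(1+\frac{\sqrt\kappa}n\Big).\]
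This is the first assertion of Theorem C for $n\geq5$. For $n=4$ it follows, after adjusting $c$ and $\kappa_0$, from the second assertion, which we prove next.

\subsection{Fixed dimension}
Let $n\geq4$, $a=1$, $\beta=b-2$ and $\delta=\eta r^2$, where $\eta=\eta(n)$ is small. Constants may now depend on $n$, and $r$ is small in terms of $n$. Fix a smooth function $0\leq\zeta\leq1$ that vanishes on $[0,3/4]$ and equals $1$ on $[1,\infty)$. We use the metric $g_X+h^2d\theta^2$, where for $s<3r/2$
\[g_X=\frac{ds^2}{1-w\zeta(w/\delta)}+\sin^2\!s\;g_{b-1},\qquad h=\varepsilon\sqrt{1-F(w)}.\]
Elsewhere $g_X=g_b$ and $h=\varepsilon$. The constant $\varepsilon$ does not affect the curvature, and we always choose it to make the metric smooth at $s=s_0$. The curvature operator is the direct sum of that of $g_X$ and $-\nabla^2h/h$. The Ricci tensor has the two blocks
\[\Ric|_X=\Ric(g_X)-\nabla^2h/h,\qquad\Ric_\theta=-\Delta h/h,\]
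where $\nabla$ and $\Delta=\tr\nabla^2$ refer to $g_X$.

Where $w\geq3\delta$, the metric is (\ref{metric}) with $Q=1-w$. There (\ref{curv}) gives $|K|\leq Cs_0^{-2}$ and
\[\Ric_x=Q+b-2,\qquad\Ric_t=(b-1)Q+\tfrac12\beta w,\qquad\Ric_\theta=\tfrac12\beta w .\]
Where $w\leq3\delta$, we have $\gamma=O(1/r)$ and $w+r|w_s|+r^2|w_{ss}|=O(\eta r^2)$. So $g_X$ has curvature $1+O(\eta)$ there, and $\nabla^2h/h=O(\eta)$. Moreover, where $\delta\leq w\leq3\delta$,
\[\Delta w=\beta w(1-w)-\tfrac12w_s^2=\beta w\,(1-O(\eta)).\]
Fix $\eta$ so small that this is positive and that $\Ric|_X\geq1/2$ on all of $M$. Since $2h\Delta h\leq\Delta(h^2)$, we get $\Ric_\theta\geq\frac12F''(w)|\nabla w|^2$ where $\delta\leq w\leq3\delta$. Where $w\leq\delta$ the function $h$ is constant. Hence $\Ric_\theta\geq0$ everywhere, and $\Ric_\theta\geq c>0$ on the annuli $y_1r\leq s\leq y_2r$, for some $0<y_1<y_2<1$ that depend only on $n$.

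It remains to spread this positivity over $M$. By solving an ODE backwards from $y=4$, we find a smooth function $\xi$ on $(0,\infty)$ that vanishes for $y\geq4$ and satisfies $\xi'\leq0$, and for which $\xi''+(b-1)\xi'/y$ is non-negative and equals $1$ on $(0,3]$. Let $s_j$ be the round distance to $p_j$. Outside the balls $s_i<y_1r$ define
\[v=-r^2\sum_j\xi(s_j/r).\]
Every point is within $3r$ of some $p_j$, and within $4r$ of boundedly many. So the round Laplacian of $v$ is at most $-1$, and
\begin{equation}\label{v}
|v|+r|\nabla v|+r^2|\nabla^2v|=O(r^2).
\end{equation}
On this region $g_X$ is $O(r)$-close to $g_b$ in $C^1$, and $\nabla\log h=O(r)$. Thus
\begin{equation}\label{super}
\Delta v+2\langle\nabla v,\nabla\log h\rangle\leq-1/4 .
\end{equation}

Use a cutoff across each annulus, preserving (\ref{v}), to change $v$ into $\cos s-1$ on $s\leq y_1r$. On this inner part the eigenvalues of $\nabla^2v$ are $-(1-w+\frac12\beta w)\cos s$ and $-(1-w)\cos s$. The vectors $\nabla v$ and $\nabla\log h$ are radial there, with
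\[\langle\nabla v,\nabla\log h\rangle=-\frac{1-w}{2(1-F)}\,\beta wF'\cos s\in[-\beta,0].\]
So (\ref{super}) holds everywhere off the annuli, while $|\nabla^2v|$ and $|\nabla v|\,|\nabla\log h|$ are bounded on $M$, and $|\nabla v|=O(r)$.

Now replace $h$ by $he^{\sigma v}$, with $\sigma=\sigma(n)>0$ small. This adds to $\nabla^2h/h$ the tensor
\[\sigma\big(\nabla^2v+dv\otimes d\log h+d\log h\otimes dv\big)+\sigma^2dv\otimes dv .\]
It is $O(\sigma)$ everywhere, and its trace is at most $-\sigma/5$ off the annuli. The new metric therefore has $\Ric\geq c>0$. After rescaling, $\Ric\geq n-1$ and $K\leq Cs_0^{-2}$.

For large $\kappa$ choose $r$ so that $Cs_0^{-2}=\kappa$. Since $s_0^{b-2}$ is comparable to $r^b$, inequality (\ref{lower}) gives $1/R\geq c\,s_0^{2-b}\geq c(n)\kappa^{(n-3)/2}$. \qed

\section{Proof of Theorem D}

We may assume $n\geq4$, since otherwise the total Betti number is $2$. In this section we scale so that $\Ric=g$. Let $\mathcal R$ be the curvature operator, normalized to be the identity on the unit sphere.

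View a bivector $\omega$ at a point as a skew-symmetric map, and let $\xi$ be a standard Gaussian tangent vector. Wick's formula and the first Bianchi identity give
\[0\leq\mathbb E\,{\rm Rm}(\xi,\omega\xi,\omega\xi,\xi)=\sum_i\Ric(\omega e_i,\omega e_i)+6\langle\mathcal R\omega,\omega\rangle .\]
The sum equals $2|\omega|^2$, so $\mathcal R\geq-1/3$. By the Gallot--Meyer estimate \cite{GM}, the Hodge Laplacian on $p$-forms then satisfies
\[\Delta_p\geq\nabla^*\nabla-\frac{p(n-p)}3\geq\nabla^*\nabla-\frac{n^2}{12}.\]
This is the Einstein case of an inequality of Li, Matinpour and Petersen \cite{LMP}.

We use two comparison theorems for the heat trace $Z_M(t)$ on functions. By Kato's inequality \cite{HSU}, $\tr e^{-t\nabla^*\nabla}\leq\binom npZ_M(t)$ on $p$-forms. By a theorem of B\'erard and Gallot \cite{BG,Be}, $Z_M(t)$ is at most the heat trace of the round $n$-sphere with $\Ric=g$. That sphere has eigenvalues $k(k+n-1)/(n-1)$, with multiplicities $m_k$ given by $\sum m_kx^k=(1+x)(1-x)^{-n}$.

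Take $t=6/n$ and $y=\sqrt{12/(n-1)}$. Then $tk^2/(n-1)\geq yk-n/2$, so
\[Z_M(t)\leq e^{n/2}\sum_km_ke^{-yk}\leq2e^{n/2}(1+1/y)^n.\]
Summing the inequalities $b_p\leq\tr e^{-t\Delta_p}$ over $p$, we obtain
\[\dim H_*(M,\Q)\leq2^ne^{n/2}Z_M(t)\leq2\big(2e(1+1/y)\big)^n.\]
For $n\geq4$ we have $1+1/y\leq\frac34\sqrt n$ and $2^{1/n}\cdot\frac32e<5$. The right-hand side is thus at most $(5\sqrt n)^n$. \qed

\end{document}
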